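\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Biso}{\mathsf{(B^{iso}_\gamma)}}
\newcommand{\Bort}{\mathsf{(B^{ort}_\gamma)}}
\newcommand{\Bgen}{\mathsf{(B^{gen}_\gamma)}}

\title{A short proof of the absence of Lavrentiev's gap\\ for anisotropic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borowski, Chlebicka and Miasojedow which excludes the Lavrentiev gap between Sobolev and smooth functions for non-autonomous anisotropic functionals. A competitor is approximated by mollifying the minimum of finitely many of its translates, and the energy is estimated with one explicit affine function. No localization near the boundary and no theory of convex minorants is needed. The argument also gives the modular density of smooth functions and covers fully anisotropic growth.
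\end{abstract}

\section{Introduction}

Let $\Omega\subset\rn$, $n\ge1$, be a bounded Lipschitz domain. We consider the functional
\[
\cF[u]:=\int_\Omega F(x,u,\nabla u)\,dx ,
\]
where $F:\Omega\times\R\times\rn\to\R$ is measurable in $x$, continuous in the other two variables, and satisfies
\begin{equation}\label{growth}
\nu M(x,\beta\xi)\le F(x,t,\xi)\le L\big(M(x,\xi)+1\big)
\end{equation}
with constants $0<\nu,\beta<1<L$. Throughout the paper $M$ is a weak $N$-function that is continuous on $\Omega\times\rn$; definitions are recalled in Section~\ref{sec:prelim}. The question is whether smooth competitors suffice to compute the infimum of $\cF$ under a Dirichlet condition.

In general they do not. This is Lavrentiev's phenomenon, and examples are given in \cite{Zh,ELM,BDS}. Positive results limit the oscillation of $M$ in $x$. For a ball $B$ that meets $\Omega$ we write
\[
M_B^-(\xi):=\operatorname*{ess\,inf}_{y\in B\cap\Omega}M(y,\xi),\qquad
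M_B^+(\xi):=\operatorname*{ess\,sup}_{y\in B\cap\Omega}M(y,\xi),
\]
and we use the same notation for other integrands. Building on \cite{BC,BGS}, Borowski, Chlebicka and Miasojedow \cite{BCM} introduced the following balance conditions, with a parameter $\gamma\in[0,1]$.

\begin{description}
\item[Isotropic condition $\Biso$.] We have $M(x,\xi)=m(x,|\xi|)$, and there are $c,C\ge1$ such that for all balls $B$ of radius $r\le1$ that meet $\Omega$,
\begin{equation}\label{balance}
m_B^+(t)\le m_B^-(Ct)+1\qquad\text{whenever } 0\le t\le c\,r^{\gamma-1}.
\end{equation}
\item[Orthotropic condition $\Bort$.] We have $M(x,\xi)=\sum_{i=1}^nM_i(x,|\xi_i|)$, where each $M_i$ is a weak $N$-function that satisfies \eqref{balance} in place of $m$.
\end{description}
The main model is $M(x,\xi)=\sum_i\big(|\xi_i|^{p_i}+a_i(x)|\xi_i|^{q_i}\big)$ with $0\le a_i\in C^{0,\alpha_i}(\Omega)$ and $1\le p_i\le q_i$. It satisfies $\Bort$ when $(1-\gamma)(q_i-p_i)\le\alpha_i$ for all $i$. Many other examples are listed in \cite{BCM}.

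\medskip
\noindent\textbf{Absence of Lavrentiev's phenomenon.} Put
\[
X_0:=V_0^1L_M(\Omega),\qquad X_\gamma:=V_0^1L_M(\Omega)\cap C^{0,\gamma}(\Omega)\quad\text{for }\gamma\in(0,1].
\]
Our purpose is to give a simple proof of the following result. The cases $\gamma=0$, $\gamma\in(0,1)$ and $\gamma=1$ are the three parts of \cite[Theorem~1]{BCM}. The H\"older continuity of $u_0$ assumed there is not needed.

\begin{theo}[Absence of Lavrentiev's phenomenon]\label{theo:gap}
Let $M\in\Delta_2$, $u_0\in V^1L_M(\Omega)$ and $\gamma\in[0,1]$. If $\gamma<1$, assume $\Biso$ or $\Bort$. Then
\[
\inf_{u_0+X_\gamma}\cF=\inf_{u_0+C_c^\infty(\Omega)}\cF .
\]
\end{theo}

\noindent\textbf{Density results.} We also obtain \cite[Theorem~2]{BCM}, where $M$ need not be doubling.

\begin{theo}[Density of smooth functions]\label{theo:density}
Let $\gamma\in[0,1]$. If $\gamma<1$, assume $\Biso$ or $\Bort$. Then for every $\vp\in X_\gamma$ there are $\lambda>0$ and $\vp_k\in C_c^\infty(\Omega)$ such that
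\[
\|\vp_k-\vp\|_{L^1(\Omega)}+\int_\Omega M\Big(x,\frac{\nabla\vp_k-\nabla\vp}{\lambda}\Big)\,dx\xrightarrow[k\to\infty]{}0 .
\]
If $\vp$ is bounded, one can have $\|\vp_k\|_{L^\infty}\le\|\vp\|_{L^\infty}$.
\end{theo}

\noindent\textbf{Methods of the proofs.} The proof in \cite{BCM} has two main components. The boundary is handled by a cover with star-shaped domains, a partition of unity, and a convolution with shrinking on each piece. The energy is estimated by Jensen's inequality for the greatest convex minorant $(M_B^-)^{**}$, which is compared with $M_B^+$ by adapting a theorem of H\"ast\"o \cite{H23}. Convex minorants also underlie the later work \cite{BBCLM}, which allows a much more general dependence on $u$, and the mollification lemma of H\"ast\"o and Ok \cite{HO}, who improve the range of exponents for isotropic problems with $p>n$.

We replace both components. A function $u\ge0$, extended by zero, is approximated by the single formula
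\[
u_\delta=\rho_\delta*\min_{z\in Z}u(\cdot+\delta z),
\]
where $Z$ is a fixed finite part of the lattice $\mathbb Z^n$. Near $\partial\Omega$ one of the translates vanishes, so the support is compact. The minimum keeps the modulus of continuity of $u$, and its gradient at almost every point is a value of $\nabla u$ at a nearby point. Hence no cut-off terms appear. To estimate the energy at $x$, we write down one affine function below $M_B^-$ that is large enough at the vector $\nabla u_\delta(x)$. It commutes with convolution, and dominated convergence finishes the proof.

Several ideas are borrowed. Bounding the energy of a mollified function by the mollified energy is classical, see \cite{Zh,ELM}. The reduction to bounded functions combined with the estimate $|\nabla u_\delta|\lesssim\delta^{-1}$ comes from \cite{BGS}, and the H\"older version of this estimate is \cite[Lemma~3.3]{BCM}. Lemma~\ref{lem:affine} is an explicit form of the almost convexity of $m_B^-$ from \cite[Lemma~4.3]{H15}. In the fully anisotropic case we work with a level set of $M_B^+$, as H\"ast\"o does in \cite{H23}, but one supporting hyperplane replaces his Minkowski functional, his almost convexity estimate and Carath\'eodory's theorem. The minimum of translates is the erosion operator of mathematical morphology; we do not know of an earlier use of it for this problem. No result of the papers just mentioned is used in our proofs.

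\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation. The proof of Theorem~\ref{theo:gap} occupies Sections~\ref{ssec:approx} and~\ref{ssec:gap}, and Theorem~\ref{theo:density} is proved in Section~\ref{ssec:density}. Section~\ref{sec:general} treats fully anisotropic and non-doubling functionals.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} We fix $0\le\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$ and put $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$. The truncation at level $s\ge0$ is $T_st=\max\{-s,\min\{s,t\}\}$. Since $\Omega$ is Lipschitz, it has uniform exterior cones. Thus there are $\theta,r_0>0$ such that
\begin{equation}\label{exterior}
B(\bar x,r)\setminus\Omega\ \text{ contains a ball of radius }\theta r\qquad\text{for all }\bar x\in\partial\Omega,\ 0<r<r_0 .
\end{equation}

\noindent\textbf{Convex functions.} A \emph{weak $N$-function} is a Carath\'eodory function $M\ge0$ such that, for a.e.\ $x$, the function $M(x,\cdot)$ is convex and even, $M(x,0)=0$, and $m_1(|\xi|)\le M(x,\xi)\le m_2(|\xi|)$. Here $m_1,m_2:[0,\infty)\to[0,\infty)$ are convex and $m_1$ vanishes exactly at $0$. In particular, $M$ is bounded when $\xi$ is bounded. The function $M_B^+$ is finite and convex, while $M_B^-$ inherits from convexity the inequality
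\begin{equation}\label{ray}
M_B^-(s\xi)\ge s\,M_B^-(\xi)\qquad\text{for } s\ge1 .
\end{equation}
As our $M$ is continuous, $M_B^-\le M(y,\cdot)\le M_B^+$ for every $y\in B\cap\Omega$.

We write $M\in\Delta_2$ if $M(x,2\xi)\le c_2M(x,\xi)+h_2(x)$ for a.e.\ $x$ and all $\xi$ outside a fixed ball, with $c_2>0$ and $h_2\in L^1(\Omega)$. Adding a constant to $h_2$ and iterating, we find for every $s>0$ a constant $c_s$ and $h_s\in L^1(\Omega)$ such that
\begin{equation}\label{doubling}
M(x,s\xi)\le c_sM(x,\xi)+h_s(x)\qquad\text{for a.e. $x$ and all }\xi .
\end{equation}

\noindent\textbf{Function spaces.} The space $V^1L_M(\Omega)$ consists of those $u\in W^{1,1}(\Omega)$ for which $M(\cdot,s\nabla u)\in L^1(\Omega)$ for some $s>0$. In $V^1E_M(\Omega)$ this is required for all $s>0$. The subscript $0$ denotes the intersection with $W_0^{1,1}(\Omega)$.

Functions in $W_0^{1,1}(\Omega)$ are extended by zero to elements of $W^{1,1}(\rn)$. A H\"older continuous function with zero trace vanishes on $\partial\Omega$, so its extension is H\"older continuous on $\rn$.

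We use two textbook facts. First, the minimum of finitely many $W^{1,1}$ functions is in $W^{1,1}$, and two such functions have the same gradient a.e.\ on the set where they coincide \cite[Theorem~4.4]{EG}. Second, a sequence converging in $L^1$ has a subsequence that converges a.e.\ and has an integrable majorant \cite[Theorem~4.9]{Br}.

\section{Main proofs}\label{sec:proofs}

In this section either $\gamma=1$, or $M$ satisfies $\Biso$ or $\Bort$.

\subsection{The approximation}\label{ssec:approx}

The balance condition enters only through the following lemma.

\begin{lem}\label{lem:affine}
There are $A\ge1$ and $b\ge0$ with the following property. If $B$ is a ball of radius $r\le1$ that meets $\Omega$ and $|\zeta|\le r^{\gamma-1}$, then some affine function $\ell:\rn\to\R$ satisfies
\[
\ell\le M_B^-\ \text{ on }\rn\qquad\text{and}\qquad M_B^+(\zeta/A)\le\ell(\zeta)+b .
\]
\end{lem}

\begin{proof}
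If $\gamma=1$, take $\ell=0$, $A=1$ and $b=\sup_{[0,1]}m_2$. Under $\Biso$, take $\ell=0$ if $\zeta=0$, and otherwise put
\[
t=\frac{|\zeta|}2,\qquad \ell(\xi)=m_B^-(t)\Big(\frac{\zeta\cdot\xi}{|\zeta|\,t}-1\Big).
\]
If $|\xi|\le t$, then $\ell(\xi)\le0$. If $|\xi|>t$, then $\ell(\xi)\le m_B^-(t)\,|\xi|/t\le m_B^-(|\xi|)$ by \eqref{ray}. Moreover $\ell(\zeta)=m_B^-(t)\ge m_B^+(t/C)-1$ by \eqref{balance}. So $A=2C$ and $b=1$ work. Under $\Bort$, do this for each $M_i$ and $\zeta_i$ in dimension one, and add the results. Since $\sum_i(M_i)_B^-(|\xi_i|)\le M_B^-(\xi)$ and $M_B^+(\xi)\le\sum_i(M_i)_B^+(|\xi_i|)$, the claim holds with $b=n$.
\end{proof}

\begin{prop}\label{prop:main}
There are $\ve>0$ and $\Lambda\ge1$, depending only on $\Omega$, $M$ and $\gamma$, with the following property. Let $u\in W_0^{1,1}(\Omega)$ satisfy $M(\cdot,\nabla u)\in L^1(\Omega)$ and
\begin{equation}\label{osc}
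|u(x)-u(y)|\le\ve|x-y|^\gamma\qquad\text{for all distinct }x,y\in\rn .
\end{equation}
Then there are $u_k\in C_c^\infty(\Omega)$ and $h\in L^1(\Omega)$ such that $(u_k,\nabla u_k)\to(u,\nabla u)$ in $L^1$ and a.e., $\|u_k\|_{L^\infty}\le\|u\|_{L^\infty}$, and
\[
M\big(x,\nabla u_k(x)/\Lambda\big)\le h(x)\qquad\text{for a.e. $x\in\Omega$ and all }k .
\]
\end{prop}

\begin{proof}
Let $R=3+\sqrt n/\theta$, $Z=\{z\in\mathbb Z^n:|z|\le R-1\}$ and $\ve=1/(R\|\nabla\rho\|_{L^1})$. Suppose first that $u\ge0$. For $0<R\delta<\min\{1,r_0\}$ define
\[
w_\delta=\min_{z\in Z}u(\cdot+\delta z),\qquad u_\delta=\rho_\delta*w_\delta .
\]
Clearly $0\le u_\delta\le\|u\|_{L^\infty}$.

\emph{Support.} If $x\notin\Omega$, then $w_\delta(x)=0$ because $0\in Z$. If $|x-\bar x|<2\delta$ for some $\bar x\in\partial\Omega$, then by \eqref{exterior} the set $B(\bar x,\sqrt n\,\delta/\theta)\setminus\Omega$ contains a ball of radius $\sqrt n\,\delta$. Hence it contains a point $x+\delta z$ with $z\in\mathbb Z^n$. This $z$ belongs to $Z$, so again $w_\delta(x)=0$. Therefore $u_\delta\in C_c^\infty(\Omega)$.

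\emph{Convergence.} For a.e.\ $y$ there is $z\in Z$ such that
\begin{equation}\label{select}
w_\delta(y)=u(y+\delta z)\quad\text{and}\quad\nabla w_\delta(y)=\nabla u(y+\delta z).
\end{equation}
Thus $\|w_\delta-u\|_{W^{1,1}}\le\sum_{z\in Z}\|u(\cdot+\delta z)-u\|_{W^{1,1}}\to0$, and so $u_\delta\to u$ in $W^{1,1}$ as $\delta\to0$.

\emph{Domination.} Fix $x\in\Omega$. Since $w_\delta$ inherits \eqref{osc} and $\int\nabla\rho_\delta=0$,
\[
|\nabla u_\delta(x)|=\Big|\int\nabla\rho_\delta(x-y)\big(w_\delta(y)-w_\delta(x)\big)\,dy\Big|\le\ve\,\delta^{\gamma-1}\|\nabla\rho\|_{L^1}\le(R\delta)^{\gamma-1}.
\]
So Lemma~\ref{lem:affine} provides an affine function $\ell$ for $B=B(x,R\delta)$ and $\zeta=\nabla u_\delta(x)$. Let $g=M(\cdot,\nabla u)$, extended by zero. Then $\ell(\nabla u)\le M_B^-(\nabla u)\le g$ a.e.\ in $B$; note that outside $\Omega$ we have $\nabla u=0$ a.e.\ and $M_B^-(0)=0$. By \eqref{select},
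\[
\ell(\nabla w_\delta)\le g_\delta:=\sum_{z\in Z}g(\cdot+\delta z)\qquad\text{a.e. in }B(x,\delta).
\]
As $\ell$ is affine, we get
\[
M\big(x,\nabla u_\delta(x)/A\big)\le b+\ell\big(\nabla u_\delta(x)\big)=b+\big(\rho_\delta*\ell(\nabla w_\delta)\big)(x)\le b+(\rho_\delta*g_\delta)(x).
\]
The right-hand side converges in $L^1(\Omega)$ to $b+(\#Z)\,g$. Along a suitable sequence $\delta_k\to0$ it therefore has an integrable majorant, and $(u_{\delta_k},\nabla u_{\delta_k})$ converges a.e. This proves the claim for $u\ge0$, with $A$ in place of $\Lambda$.

For general $u$, subtract the approximations of $u^-$ from those of $u^+$. Both take values in $[0,\|u\|_{L^\infty}]$, and $M(x,\cdot)$ is convex and even, so the claim holds with $\Lambda=2A$.
\end{proof}

\subsection{Proof of the absence of the Lavrentiev phenomenon}\label{ssec:gap}

\begin{proof}[Proof of Theorem~\ref{theo:gap}]
Since $C_c^\infty(\Omega)\subset X_\gamma$, it suffices to show that $\inf_{u_0+C_c^\infty(\Omega)}\cF\le\cF[u_0+\vp]$ for each $\vp\in X_\gamma$. By \eqref{growth} and convexity,
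\begin{equation}\label{Fbound}
0\le F\big(x,t,\nabla u_0(x)+\xi\big)\le L\big(1+M(x,2\nabla u_0(x))+M(x,2\xi)\big).
\end{equation}
By \eqref{doubling}, $M(\cdot,s\nabla u_0)$ and $M(\cdot,s\nabla\vp)$ are integrable for all $s>0$.

If $\gamma=0$, we may assume that $\vp$ is bounded. Indeed, $\nabla T_j\vp=\mathbf 1_{\{|\vp|<j\}}\nabla\vp$, so \eqref{Fbound} and dominated convergence give $\cF[u_0+T_j\vp]\to\cF[u_0+\vp]$.

Now, for any $\gamma$, Proposition~\ref{prop:main} applies to $u=\vp/\mu$ if $\mu$ is large. Put $\vp_k=\mu u_k\in C_c^\infty(\Omega)$. Then $(\vp_k,\nabla\vp_k)\to(\vp,\nabla\vp)$ a.e., and \eqref{doubling} with $s=2\mu\Lambda$ gives $M(\cdot,2\nabla\vp_k)\le c_sh+h_s$. By \eqref{Fbound} and dominated convergence, $\cF[u_0+\vp_k]\to\cF[u_0+\vp]$.
\end{proof}

\subsection{Proof of the density result}\label{ssec:density}

Without doubling, truncation alone does not reduce Theorem~\ref{theo:density} to bounded functions. The parameter $\lambda$ obtained for $T_j\vp$ by scaling grows with $j$, here as in \cite{BCM}. To keep it fixed, we smooth $\vp$ one thin layer at a time.

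\begin{lem}\label{lem:layers}
Let $\gamma=0$, and let $\vp\in W_0^{1,1}(\Omega)$ satisfy $M(\cdot,\nabla\vp)\in L^1(\Omega)$. Then the infimum of
\[
D(v):=\|v-\vp\|_{L^1(\Omega)}+\int_\Omega M\Big(x,\frac{\nabla v-\nabla\vp}{3\Lambda}\Big)\,dx
\]
over $v\in C_c^\infty(\Omega)$ is zero.
\end{lem}

\begin{proof}
Put $\tau_j=T_{j\ve/2}\,\vp$ for $j\ge0$, so that $\tau_0=0$. At a.e.\ point $\nabla\tau_j$ equals $0$ or $\nabla\vp$, and $D(\tau_j)\to0$ by dominated convergence. Fix $\sigma>0$, and let $j$ be the least index such that $D(\psi+\tau_j)<\sigma$ for some $\psi\in C_c^\infty(\Omega)$. We have to show that $j=0$.

Suppose that $j\ge1$. The layer $u=\tau_j-\tau_{j-1}$ satisfies $|u|\le\ve/2$ and $M(\cdot,\nabla u)\le M(\cdot,\nabla\vp)$. Take $u_k$ and $h$ from Proposition~\ref{prop:main}, and put $v_k=\psi+u_k+\tau_{j-1}$. By convexity,
\[
M\Big(x,\frac{\nabla v_k-\nabla\vp}{3\Lambda}\Big)\le M(x,\nabla\psi)+h(x)+M(x,\nabla\vp),
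\]
and the right-hand side is integrable. Hence $D(v_k)\to D(\psi+\tau_j)<\sigma$. As $\psi+u_k\in C_c^\infty(\Omega)$, this contradicts the minimality of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:density}]
If $\gamma>0$ or $\vp$ is bounded, apply Proposition~\ref{prop:main} to $u=\vp/\mu$ with $\mu$ large. Put $\vp_k=\mu u_k$ and $\lambda=2\mu\Lambda$. Then $M\big(\cdot,(\nabla\vp_k-\nabla\vp)/\lambda\big)$ tends to zero a.e.\ and is dominated by $h+M(\cdot,\nabla u)$, which gives the claim. If $\gamma=0$ and $\vp$ is unbounded, apply Lemma~\ref{lem:layers} to $\vp/\mu$ with $\mu$ large, and take $\lambda=3\mu\Lambda$.
\end{proof}

\section{Results for functionals of more general growth}\label{sec:general}

\noindent\textbf{Full anisotropy.} The following condition is also taken from \cite{BCM}. With $J=1$ it imposes no structure on the dependence of $M$ on $\xi$.

\begin{description}
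\item[General condition $\Bgen$.] We have $M(x,\xi)=\sum_{j=1}^JM_j(x,P_j\xi)$ with linear maps $P_j:\rn\to\R^{n_j}$ and weak $N$-functions $M_j$. There are $c,C\ge1$ such that for all balls $B$ of radius $r\le1$ that meet $\Omega$, all $j$ and all $\eta\in\R^{n_j}$,
\[
(M_j)_B^-(C\eta)\le\sup_{|e|=1}(M_j)_B^-(c\,r^{\gamma-1}e)\quad\Longrightarrow\quad(M_j)_B^+(\eta)\le(M_j)_B^-(C\eta)+1 .
\]
\end{description}

The next statement contains \cite[Theorem~3]{BCM}.

\begin{theo}\label{theo:gen}
All results of Section~\ref{sec:proofs}, and hence Theorems~\ref{theo:gap} and~\ref{theo:density}, hold under $\Bgen$.
\end{theo}

\begin{proof}
Only Lemma~\ref{lem:affine} has to be checked. Choose $A\ge2C$ with $C\|P_j\|\le A$ for all $j$. Fix $B$, $\zeta$ and $j$. Write $f^\pm=(M_j)_B^\pm$, and let $S$ be the supremum in $\Bgen$. Put $\omega=P_j\zeta/A$ and $a=f^+(\omega)-1$. Since $|C\omega|\le r^{\gamma-1}$, inequality \eqref{ray} gives $f^-(C\omega)\le S$, and then $\Bgen$ gives $a\le S$.

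We construct an affine function $\ell_j\le f^-$ with $\ell_j(P_j\zeta)\ge a$. If $a\le0$, take $\ell_j=0$. Otherwise, let $q$ be a subgradient of the convex function $f^+$ at $\omega$. Then $q\cdot\omega\ge f^+(\omega)>0$, and we put $p=q/(q\cdot\omega)$. On the hyperplane $\{p\cdot\eta=1\}$ we have $f^+(\eta)\ge f^+(\omega)$. By $\Bgen$, either $f^-(C\eta)>S$ or $f^-(C\eta)\ge f^+(\eta)-1$. In both cases
\[
f^-(C\eta)\ge a\qquad\text{whenever }p\cdot\eta=1 .
\]
Define $\ell_j(\eta)=a\,(p\cdot\eta/C-1)$, and let $s=p\cdot\eta/C$. If $s\le1$, then $\ell_j(\eta)\le0$. If $s>1$, then $f^-(\eta)\ge sf^-(\eta/s)\ge sa\ge\ell_j(\eta)$. Finally, $\ell_j(P_j\zeta)=a\,(A/C-1)\ge a$.

The function $\ell=\sum_j\ell_j\circ P_j$ is as required in Lemma~\ref{lem:affine}, with $b=J$.
\end{proof}

\noindent\textbf{General growth.} In \cite[Theorem~4(i)]{BCM} the $\Delta_2$ condition is removed at the cost of a stronger balance condition, in which $c\,r^{-1}$ is replaced by a function that grows faster as $r\to0$. Lemma~\ref{lem:layers} shows that this strengthening is unnecessary.

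\begin{theo}\label{theo:nondoubling}
Let $M$ satisfy $\Biso$, $\Bort$ or $\Bgen$ with $\gamma=0$, and let $u_0\in V^1E_M(\Omega)$. Then
\[
\inf_{u_0+V_0^1E_M(\Omega)}\cF=\inf_{u_0+C_c^\infty(\Omega)}\cF .
\]
\end{theo}

\begin{proof}
Let $\vp\in V_0^1E_M(\Omega)$. Lemma~\ref{lem:layers}, applied to $6\Lambda\vp$, gives $\vp_k\in C_c^\infty(\Omega)$ such that $\vp_k\to\vp$ and $G_k:=M\big(\cdot,2(\nabla\vp_k-\nabla\vp)\big)\to0$ in $L^1(\Omega)$. Along a subsequence, both converge a.e.\ and $G_k$ has an integrable majorant. The lower bound by $m_1$ shows that $\nabla\vp_k\to\nabla\vp$ a.e. Since
\[
0\le F(x,u_0+\vp_k,\nabla u_0+\nabla\vp_k)\le L\big(1+M(x,2\nabla(u_0+\vp))+G_k(x)\big),
\]
dominated convergence gives $\cF[u_0+\vp_k]\to\cF[u_0+\vp]$. As $C_c^\infty(\Omega)\subset V_0^1E_M(\Omega)$, the infima coincide.
\end{proof}

\begin{rem}
All four theorems hold for every bounded open set with property \eqref{exterior}. The only other use of the Lipschitz boundary was to see that a H\"older continuous $\vp\in W_0^{1,1}(\Omega)$ vanishes on $\partial\Omega$, and this also follows from \eqref{exterior}. Indeed, suppose that $|\vp|\ge\kappa>0$ on $\Omega\cap B(\bar x,r)$ for some $\bar x\in\partial\Omega$. In $B(\bar x,r)$ the Sobolev function $\min\{|\vp|,\kappa\}$ takes only the values $0$ and $\kappa$. Its gradient therefore vanishes, so it is constant a.e. But by \eqref{exterior} it takes both values on sets of positive measure.
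\end{rem}

\end{document}
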